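\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eah}{\mathcal{H}_{\mathrm{e.a.}}(\mathcal{B})}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ep}{\varepsilon}

\title{\textbf{A necessary and sufficient condition\\ for eventually always hitting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when almost every orbit of a shrinking target system is eventually always hitting, assuming a quasi-independence property of the events that an orbit segment misses a target. The answer is the convergence of a single series. This closes the gap in a theorem of Kleinbock, Konstantoulas and Richter, under a weaker hypothesis whose error term we show to be optimal. Nothing is assumed about the regularity of the shrinking rate or about short returns. We deduce exact dichotomies for strongly mixing sequences, for arbitrary nested intervals under exponentially mixing interval maps, and for diagonalizable flows on homogeneous spaces.
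\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space $(X,\mu)$, and let $\B=\{B_1\supset B_2\supset\cdots\}$ be measurable sets with $\mu(B_m)\to0$. The quadruple $(X,\mu,T,\B)$ is called a \emph{shrinking target system}. Put
\[
E_{n,m}:=\bigcap_{t=1}^nT^{-t}B_m^c,\qquad E_{0,m}:=X,\qquad E_m:=E_{m,m}.
\]
Dynamical Borel--Cantelli lemmas tell us whether the segment $\{Tx,\dots,T^mx\}$ of a typical orbit meets $B_m$ for infinitely many $m$. Kelmer \cite{Ke} asked whether it does so for all large $m$, that is, whether $x$ lies in the \emph{eventually always hitting set}
\[
\eah:=X\smallsetminus\limsup_{m\to\infty}E_m .
\]
In an ergodic system this set is null or co-null, and one would like a series whose convergence decides between the two cases.

For maxima of independent random variables such a series was found through the work of Barndorff-Nielsen \cite{BN}, Robbins and Siegmund \cite{RS} and Klass \cite{Kl1,Kl2}. Given $\theta\in(0,1]$, let us say that \emph{$\RS(\theta)$ holds} if $\eah$ has full measure when
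\begin{equation}\label{RS}
m\mu(B_m)\to\infty\quad\text{and}\quad\sum_m\mu(B_m)e^{-\theta m\mu(B_m)}<\infty,
\end{equation}
and has measure zero otherwise. Klass proved $\RS(1)$ in the independent case. Among dependent sequences, the partial quotients of continued fractions were treated by Philipp \cite{Ph}. Sufficient conditions for full or zero measure were obtained for homogeneous flows in \cite{Ke,KY}, for interval maps and other mixing systems in \cite{KKP,GP}, and recently for the sequences $\xi\alpha^n \bmod 1$ in \cite{HW}.

Two earlier results are closest to ours. Let $\Xi_{n,m}$ be the algebra generated by the sets $T^{-t}B_i$ with $1\le t\le n$ and $i\le m$. Kleinbock, Konstantoulas and Richter \cite{KKR} assume that
\begin{equation}\label{KKR}
\big|\mu(A\cap T^{-n-F(m)}Y)-\mu(A)\mu(Y)\big|\le\eta(m)\mu(A)\mu(Y)
\end{equation}
for $n\le m$, $A\in\Xi_{n,m}$ and $Y\in\Xi_{m,m}$, where $\eta(m)\to0$ and $F(m)\mu(B_m)\le(\log m)^{-1-\delta}$ for some $\delta>0$ and all large $m$. Their main theorem gives full measure if $\sum\mu(E_m)^{1-c}/m<\infty$ for some $c>0$, and measure zero if $\sum\mu(E_m)/m=\infty$. They ask for a necessary and sufficient condition in \cite[Question 7.1]{KKR}.

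Holland, Kirsebom, Kunde and Persson \cite[Theorem 3.2]{HKKP} obtained such a condition, namely $\RS(1)$, for a class of interval maps. They assume that the transfer operator has a spectral gap on functions of bounded variation, that short returns to the targets are polynomially rare, and that $m\mu(B_m)$ is non-decreasing. They also treat periodic centres, where $\theta<1$. For maps outside this class, such as quadratic maps, their two conditions do not match \cite[Theorem 3.4]{HKKP}.

\subsection{The main technical result}

Let $K\ge1$ and let $\ep\colon\N\to(0,\infty)$ be non-increasing. We call a shrinking target system \emph{$(K,\ep)$-quasi-independent} if the following holds for every sufficiently large $m$ with $\mu(E_{\lfloor m/2\rfloor,m})>\ep(m)$. Whenever $n+l\le m$,
\begin{equation}\label{Q1}
K^{-1}\mu(E_{n,m})\mu(E_{l,m})-\ep(m)\le\mu(E_{n+l,m})\le K\mu(E_{n,m})\mu(E_{l,m})+\ep(m),
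\end{equation}
and, for every $I\subset\{1,\dots,n\}$ with at most $(\log m)^2$ elements,
\begin{equation}\label{Q2}
\mu\Big(\bigcup_{i\in I}E_i\cap T^{-n}E_{l,m}\Big)\le K\mu(E_{l,m})\sum_{i\in I}\mu(E_i)+\ep(m).
\end{equation}
Both requirements are met if
\begin{equation}\label{Q}
K^{-1}\mu(A)\mu(E_{l,m})-\ep(m)\le\mu(A\cap T^{-n}E_{l,m})\le K\mu(A)\mu(E_{l,m})+\ep(m)
\end{equation}
for all $A\in\Xi_{n,m}$. In contrast with \eqref{KKR}, the multiplicative constant need not approach $1$, and an additive error is allowed.

\begin{Theorem}\label{main}
Let $(X,\mu,T,\B)$ be an ergodic $(K,\ep)$-quasi-independent shrinking target system, where
\begin{equation}\label{eps}
\sum_{m\ge3}\frac{\ep(m)\log\log m}{m}<\infty .
\end{equation}
Then
\begin{equation}\label{crit}
\sum_{m}\frac{\mu(E_m)}{m}\log\frac{e}{\mu(E_m)}\ \begin{cases}<\infty\\=\infty\end{cases}\iff\quad\eah\text{ has }\begin{cases}\text{full}\\ \text{zero}\end{cases}\text{measure.}
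\end{equation}
\end{Theorem}

Terms with $\mu(E_m)=0$ are read as $0$.

\begin{Corollary}\label{cormain}
The dichotomy \eqref{crit} holds for a shrinking target system in each of the following cases.
\begin{itemize}
\item[(a)] The system satisfies \eqref{KKR}, with $\eta$ and $F$ as above.
\item[(b)] The targets are measurable with respect to a function $\xi$, and the strong mixing coefficients $\alpha(k)$ of the sequence $(\xi\circ T^n)$ satisfy $\sum_{k\ge3}\alpha(k)(\log\log k)/k<\infty$.
\end{itemize}
\end{Corollary}

Part (a) contains \cite[Theorem 1.1]{KKR} and answers \cite[Question 7.1]{KKR} with no additional hypothesis. For instance, if $\mu(E_m)\asymp(\log m)^{-1}(\log\log m)^{-c}$ with $c>1$, that theorem does not apply, while \eqref{crit} gives full measure exactly when $c>2$. Part (b) extends the theorem of Klass to stationary sequences with a logarithmic rate of mixing.

Condition \eqref{eps} cannot be weakened.

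\begin{Theorem}\label{sharp}
Let $\ep\colon\N\to(0,1]$ be non-increasing, tend to $0$ and violate \eqref{eps}. Then there is a mixing $(1,\ep)$-quasi-independent shrinking target system for which the series in \eqref{crit} diverges although $\eah$ has full measure.
\end{Theorem}

\subsection{An explicit criterion}

In smooth dynamics, a set in $\Xi_{n,m}$ is typically exponentially complicated in $n$. Decay of correlations then separates it from the future only after a delay longer than $n$ itself. This turns out to be enough. Put $r_m:=\lfloor m^{1/10}\rfloor$, and suppose that for all large $m$
\begin{equation}\label{D}
\begin{gathered}
\big|\mu(A\cap T^{-k}Y)-\mu(A)\mu(Y)\big|\le m^{-3}\\
\text{whenever }1\le n\le m,\ \ k\ge nr_m,\ \ A\in\Xi_{n,m},\ \ Y\in\Xi_{m,m}.
\end{gathered}
\end{equation}
The relevant quantity is the measure of the part of the target that does not return quickly,
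\[
\lambda_m:=\mu(B_m\cap E_{r_m,m}).
\]

\begin{Theorem}\label{explicit}
Let $(X,\mu,T,\B)$ be a shrinking target system satisfying \eqref{D}. Then $\eah$ has full or zero measure according as the series
\begin{equation}\label{lam}
\sum_{m:\ \mu(B_m)\le m^{-3/4}}\Big(\frac1m+\lambda_m\Big)e^{-m\lambda_m}
\end{equation}
converges or diverges.
\end{Theorem}

\begin{Corollary}\label{cortheta}
Suppose in addition that $\theta\in(0,1]$ and that
\begin{equation}\label{theta}
\lambda_m=\theta\mu(B_m)+O\Big(\frac1m+\frac{\mu(B_m)}{\log\log m}\Big)
\end{equation}
for those $m$ with $\mu(B_m)\le m^{-3/4}$. Then $\RS(\theta)$ holds.
\end{Corollary}

\subsection{Interval maps}

Let $T\colon[0,1]\to[0,1]$ preserve a Borel probability measure $\mu$. We call $T$ \emph{piecewise monotone} if it is monotone on each of finitely or countably many disjoint intervals $I_1,I_2,\dots$, where $\mu(\bigcup_{k\le N}I_k)=1-O(N^{-c})$ for some $c>0$. We assume that for some $\gamma<1$
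\begin{equation}\label{BV}
\Big|\int f_1\cdot f_2\circ T^k\,d\mu-\int f_1\,d\mu\int f_2\,d\mu\Big|\ll\gamma^k\|f_1\|_{BV}\|f_2\|_\infty .
\end{equation}
This is condition (A1) of \cite{HKKP}. It holds for mixing piecewise expanding maps, including all $\beta$-transformations and the Gau{\ss} map \cite{Ry}, and for quadratic maps at Benedicks--Carleson parameters \cite{Yo}; see \cite[\S3]{HKKP}.

\begin{Theorem}\label{interval}
Let $T$ be piecewise monotone and satisfy \eqref{BV}. Let $\B$ be any sequence of shrinking targets, each a union of a bounded number of intervals. Then \eqref{D} holds, so the measure of $\eah$ is decided by \eqref{lam}. If moreover
\begin{equation}\label{short}
\sum_{1\le k\le(\log m)^2}\mu(B_m\cap T^{-k}B_m)\ll\frac1m+\frac{\mu(B_m)}{\log\log m}
\end{equation}
for those $m$ with $\mu(B_m)\le m^{-3/4}$, then $\RS(1)$ holds.
\end{Theorem}

The first assertion applies at every centre and to every shrinking rate. In particular it provides the criterion for $\beta$-transformations that motivates \cite[Question 7.3]{KKR}. The short return condition (A2) of \cite{HKKP} implies \eqref{short}. So, for piecewise monotone maps, the second assertion removes the spectral gap and the monotonicity of $m\mu(B_m)$ from \cite[Theorem 3.2]{HKKP}, and it turns \cite[Theorem 3.4]{HKKP} into an exact dichotomy.

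One might guess that $\RS(1)$ holds at every non-periodic centre. This is false, and for linear maps we can say exactly where it holds. Write $\|\cdot\|$ for the distance to $0$ in $\T=\R/\mathbb Z$.

\begin{Theorem}\label{centres}
Let $b\ge2$ be an integer, let $Tx=bx$ on $\T$ with Lebesgue measure, and let $y\in\T$. Then $\RS(1)$ holds for every sequence of shrinking arcs centred at $y$ if and only if there is $C>0$ such that
\begin{equation}\label{dioph}
\|(b^k-1)y\|\ge\exp\big(-\exp(Cb^k)\big)\quad\text{for all }k\in\N.
\end{equation}
\end{Theorem}

The centres that satisfy \eqref{dioph} for no $C$ form a dense $G_\delta$ set, so uncountably many of them are non-periodic.

\subsection{Homogeneous flows}

Let $\Gamma$ be a lattice in a connected Lie group $G$ with Lie algebra $\mathfrak g$. Let $X=G/\Gamma$ carry the Haar probability measure, and let $Tx=gx$, where $\Ad g$ is diagonalizable over $\R$. We assume that for some $\gamma<1$ and all smooth $f_1,f_2$
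\begin{equation}\label{EM}
\Big|\int f_1\cdot f_2\circ T^k\,d\mu-\int f_1\,d\mu\int f_2\,d\mu\Big|\ll\gamma^k\mathcal S(f_1)\mathcal S(f_2),
\end{equation}
where $\mathcal S$ is an $L^2$-Sobolev norm of fixed order. This holds, for example, when $G$ is simple and centre-free and $g=\exp z$ with $\operatorname{ad}z$ nonzero and diagonalizable over $\R$ \cite[\S3]{KM}.

\begin{Theorem}\label{homog}
In this setting, let $\B$ be shrinking targets such that, for some $c>0$,
\begin{equation}\label{reg}
\mu\big(\exp(v)B_m\triangle B_m\big)\ll\|v\|^c\quad\text{uniformly in }v\in\mathfrak g\text{ and }m\in\N.
\end{equation}
Then \eqref{D} holds, so the measure of $\eah$ is decided by \eqref{lam}.
\end{Theorem}

\begin{Corollary}\label{hyp}
Let $\mathcal M$ be an orientable hyperbolic manifold of finite volume and dimension $d\ge2$, and let $T$ be the time-one map of its geodesic flow, with the Liouville measure. Take any $y\in\mathcal M$ and any radii $\rho_m\downarrow0$, and let $B_m$ consist of the unit vectors based within distance $\rho_m$ of $y$. Then $\RS(1)$ holds.
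\end{Corollary}

For example, if $m\mu(B_m)=\log\log m+c\log\log\log m$, then $\eah$ has full measure if and only if $c>2$. In this setting Kelmer \cite{Ke} proved full measure when $\sum_j(2^j\mu(B_{2^j}))^{-1}<\infty$ and zero measure when $\liminf m\mu(B_m)<1$, and he left open whether there is an exact criterion. His results also cover unipotent flows and irregular spherical targets, which ours do not.

\section{General properties of the sets $E_{n,m}$}

This section collects facts that are valid in every shrinking target system. From now on we write
\[
p_m:=\mu(B_m),\qquad q_m:=\mu(E_m),\qquad u_m(n):=\mu(E_{n,m}),\qquad\Phi(q):=q\log(e/q).
\]
The function $\Phi$ is increasing and concave on $[0,1]$ and vanishes at $0$. Hence $|\Phi(q)-\Phi(q')|\le\Phi(|q-q'|)$, and comparison with the tangent line at $y\in(0,1]$ gives
\begin{equation}\label{tangent}
\Phi(q)\le y+q\log(1/y).
\end{equation}

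\subsection{Consequences of invariance}

The quantity $u_m(n)$ is non-increasing in $n$ and non-decreasing in $m$. Since $T^{-1}E_{n,m}$ is the disjoint union of $E_{n+1,m}$ and $T^{-1}(B_m\cap E_{n,m})$, we have the standard identity
\begin{equation}\label{slope}
u_m(n)-u_m(n+1)=\mu(B_m\cap E_{n,m})\le p_m .
\end{equation}
These differences are non-increasing in $n$, and therefore
\begin{equation}\label{convex}
\mu(B_m\cap E_m)\le u_m(m-s)/s\qquad(1\le s\le m).
\end{equation}
The sets $E_{l,m}$ and $T^{-k}E_{l,m}$ have equal measure, and $T^{-k}E_{l,m}\smallsetminus E_{l,m}\subset E_{k,m}^c$. So for every measurable $A$,
\begin{equation}\label{shift}
\big|\mu(A\cap T^{-n}E_{l,m})-\mu(A\cap T^{-n-k}E_{l,m})\big|\le1-u_m(k)\le kp_m .
\end{equation}

\subsection{The zero--one law and a sufficient condition}

\begin{Lemma}\label{01}
Suppose that $T$ is ergodic, or that $\inf_k|\mu(A\cap T^{-k}A)-\mu(A)^2|=0$ for every $A\in\bigcup_n\Xi_{n,n}$. Then $\eah$ is null or co-null.
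\end{Lemma}

\begin{proof}
By \cite[Proposition 2.1]{KKR}, the set $H=\eah$ satisfies $\mu(H\triangle T^{-1}H)=0$ in any shrinking target system. This settles the ergodic case. In the other case, note that $\mu(H)=\mu(H\cap T^{-k}H)$ for all $k$. Approximating $H$ by sets $A\in\bigcup_n\Xi_{n,n}$, we obtain $\mu(H)=\mu(H)^2$.
\end{proof}

\begin{Remark}\label{noerg}
Ergodicity enters the proof of Theorem \ref{main} only through Lemma \ref{01}. It is therefore not needed under \eqref{KKR}, under \eqref{D}, or in case (b) of Corollary \ref{cormain}, since each of these implies the second hypothesis of the lemma.
\end{Remark}

The next lemma is Barndorff-Nielsen's form of the Borel--Cantelli lemma \cite{BN}, combined with \eqref{slope}.

\begin{Lemma}\label{BN}
If $\liminf q_m=0$ and $\sum_m\mu(B_m\cap E_m)<\infty$, then $\eah$ has full measure.
\end{Lemma}

\begin{proof}
As $E_{m+1,m}\subset E_{m+1}$, \eqref{slope} gives $\mu(E_m\smallsetminus E_{m+1})\le\mu(B_m\cap E_m)$. So almost every point lies in only finitely many of the sets $E_m\smallsetminus E_{m+1}$. Hence $\mu(\limsup E_m)=\mu(\liminf E_m)\le\liminf q_m=0$.
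\end{proof}

\section{Proof of the main technical result}

In Subsection \ref{s:scale} we attach to each target a waiting time $L_m$. For the indices that matter, $m/L_m$ is comparable to $\log(e/q_m)$. An orbit thus has about $\log(e/q_m)$ separate opportunities to miss a target between times $m$ and $2m$, which explains the logarithm in \eqref{crit}. The two halves of Theorem \ref{main} are proved in Subsections \ref{s:conv} and \ref{s:div}. We then prove Corollary \ref{cormain} and Theorem \ref{sharp}.

\subsection{Estimates for the measure of $E_{n,m}$}\label{s:scale}

Enlarging $\ep$ preserves quasi-independence, so in proving Theorem \ref{main} we may assume that $\ep(m)\ge(\log m)^{-2}$ for $m\ge2$. Note that $\ep(m)\to0$. All indices $m$ below are assumed to be large. Call $m$ \emph{active} if $u_m(\lfloor m/2\rfloor)>3\ep(m)$. Then \eqref{Q1} and \eqref{Q2} hold at every active $m$.

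Let $L_m$ be the least $t\in\{1,\dots,m\}$ with $u_m(t)\le1/(eK)$, and let $L_m=m$ if there is no such $t$. The sequence $L_m$ is non-decreasing. Put $D:=3K^2$.

\begin{Lemma}\label{shape}
For every active $m$,
\begin{align}
u_m(t)&\le e^{1-t/L_m}+2\ep(m)\qquad(0\le t\le m),\label{a}\\
u_m(m-L_m)&\le D\big(q_m+2\ep(m)\big),\label{b}\\
D^{-2m/L_m}&\le q_m+2\ep(m),\label{c}\\
m/L_m&\le7\log\log m.\label{d}
\end{align}
\end{Lemma}

\begin{proof}
We drop the index $m$. If $L=m$, then \eqref{a} is trivial. Otherwise \eqref{Q1} gives $u(t+L)\le u(t)/e+\ep$ for $t+L\le m$. Hence $u(kL)\le e^{-k}+2\ep$ for $kL\le m$, and \eqref{a} follows.

By \eqref{slope} and the minimality of $L$, we have $u(L)\ge1/(eK)-p_m\ge1/(3K)$. So for $t\le m$ and $0\le s\le\min(t,L)$, \eqref{Q1} gives $u(t)\ge u(t-s)/D-\ep$. Since $D\ge2$, it follows that
\[
u(t-s)+2\ep\le D\big(u(t)+2\ep\big).
\]
One application of this inequality proves \eqref{b}. Applying it $\lceil m/L\rceil\le2m/L$ times and using $u(0)=1$ proves \eqref{c}.

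Finally, as $m$ is active, \eqref{a} with $t=\lfloor m/2\rfloor\ge m/3$ yields $e^{1-m/(3L)}>\ep\ge(\log m)^{-2}$. This implies \eqref{d}.
\end{proof}

\subsection{The convergence case}\label{s:conv}

Suppose that $\sum\Phi(q_m)/m<\infty$. Then $\liminf q_m=0$. By Lemma \ref{BN} and \eqref{eps}, it suffices to show that
\begin{equation}\label{goal}
m\,\mu(B_m\cap E_m)\ll\Phi(q_m)+\ep(m)\log\log m .
\end{equation}
If $m$ is not active, then \eqref{convex} with $s=\lceil m/2\rceil$ bounds the left side by $6\ep(m)$. If $m$ is active, then \eqref{convex} with $s=L_m$ and \eqref{b} bound it by $D(q_m+2\ep(m))\,m/L_m$. When $q_m\le4\ep(m)$, \eqref{goal} now follows from \eqref{d}. When $q_m>4\ep(m)$, \eqref{a} gives $q_m/2\le e^{1-m/L_m}$. Thus $m/L_m\le2\log(e/q_m)$, and \eqref{goal} follows again. \qed

\subsection{The divergence case}\label{s:div}

Suppose that $\sum\Phi(q_m)/m=\infty$. We first pass to indices separated by a large multiple of the waiting time. Sampling on this scale goes back to the independent case \cite{Kl1}. To cope with irregular sequences we sample at local maxima of $q_m$, as is done on the dyadic scale in \cite{KKR}.

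Fix an integer $R$ with $Ke^{1-R}\le1/8$, and put
\[
J_j:=(2^j,2^{j+1}]\cap\N,\qquad\ell_j:=L_{2^{j+1}},\qquad a_j:=2^{j+1}/\ell_j\ge1 .
\]

\begin{Lemma}\label{sample}
There is a set $S$ of active integers with the following properties.
\begin{itemize}
\item[(i)] $\sum_{m\in S}q_m=\infty$ and $\sum_{m\in S}\ep(m)<\infty$.
\item[(ii)] If $S$ meets $J_j$, then $2^{j+1}$ is active, $\#(S\cap J_j)\le a_j\ll\log j$, and distinct elements of $S\cap J_j$ differ by more than $R\ell_j$.
\item[(iii)] If $i<m$ are elements of $S$ lying in different blocks $J_j$, then $i\le m/2$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eps} and monotonicity, $\sum_j\ep(2^j)\log j<\infty$. If $2^{j+1}$ is not active, then $q_m\le u_{2^{j+1}}(2^j)\le3\ep(2^j)$ for all $m\in J_j$. By \eqref{tangent}, $\Phi(q_m)\le j^{-2}+6\ep(2^j)\log j$ for these $m$. Such blocks therefore contribute a finite amount to $\sum\Phi(q_m)/m$.

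Let $2^{j+1}$ be active, so that $a_j\ll\log j$ by \eqref{d}. Cut $J_j$ into consecutive intervals of $R\ell_j$ integers, the last one possibly shorter. There are $\lceil a_j/(2R)\rceil\le a_j$ of them. In each interval choose an index at which $q_m$ is largest, and let $S_j$ be the set of chosen indices. By \eqref{tangent} with $y=D^{-2a_j}$,
\[
\sum_{m\in J_j}\frac{\Phi(q_m)}m\le\frac{2R}{a_j}\sum_{m\in S_j}\Phi(q_m)\le2RD^{-2a_j}+4R(\log D)\sum_{m\in S_j}q_m .
\]
By \eqref{c},
\[
D^{-2a_j}\le q_{2^{j+1}}+2\ep(2^j)\le\sum_{m\in S_j}q_m+2\ep(2^j).
\]
It follows that $\sum_j\sum_{m\in S_j}q_m=\infty$. On the other hand, $\sum_j\sum_{m\in S_j}\ep(m)\le\sum_ja_j\ep(2^j)<\infty$, where $j$ runs over the indices with $2^{j+1}$ active.

Discard the chosen indices that are not active. They satisfy $q_m\le3\ep(m)$, so the sum of the remaining $q_m$ still diverges. Split what is left into four classes, according to the parity of $j$ and the parity of the position of the interval within $J_j$. The sum diverges over at least one class, and we take that class as $S$.
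\end{proof}

By Lemma \ref{01}, it remains to prove that $\mu(\limsup E_m)>0$. This measure is at least $\limsup q_m$, so we may assume that $q_m\to0$. Then \eqref{c} shows that $m/L_m\to\infty$ along the active integers. In particular $a_j\to\infty$ along the blocks that meet $S$.

Put $\kappa:=1/(16KD)$. For every large $M$ there is a finite set $W\subset S\cap[M,\infty)$ with
\[
\kappa\le\sum_{m\in W}q_m\le2\kappa .
\]
For $m\in W\cap J_j$ define the following unions over $i\in W$:
\[
P_m:=\bigcup_{m<i\le2^{j+1}}E_i,\qquad Q_m:=\bigcup_{i\le L_m}E_i,\qquad Q'_m:=\bigcup_{L_m<i\le m/2}E_i .
\]
By (iii), the sets $E_m\smallsetminus(P_m\cup Q_m\cup Q_m')$, $m\in W$, are pairwise disjoint. By (ii), $W$ has $O(\log m\log\log m)$ elements below $m$, so \eqref{Q2} applies to $Q_m$ and $Q'_m$. We estimate the three overlaps in turn.

If the union $P_m$ has at least one term, then (ii) gives $m+R\ell_j\le2^{j+1}$ and $P_m\subset T^{-m}E_{R\ell_j,2^{j+1}}$. Apply \eqref{Q2} with $I=\{m\}$ and then \eqref{a}, both at the index $2^{j+1}$. This gives
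\begin{equation}\label{o1}
\mu(E_m\cap P_m)\le Kq_m\big(e^{1-R}+2\ep(m)\big)+\ep(m)\le\tfrac18q_m+(2K+1)\ep(m).
\end{equation}
Next, $E_m\subset T^{-n}E_{m-n,m}$ for all $n\le m$. With $n=L_m$, \eqref{Q2} and \eqref{b} give
\begin{equation}\label{o2}
\mu(E_m\cap Q_m)\le2\kappa KD\big(q_m+2\ep(m)\big)+\ep(m)\le\tfrac18q_m+2\ep(m).
\end{equation}
With $n=\lfloor m/2\rfloor$, \eqref{Q2} and \eqref{a} give
\[
\mu(E_m\cap Q'_m)\le eKe^{-m/(2L_m)}\sum_{i\in W,\ L_m<i\le m/2}q_i+2\ep(m).
\]
Sum this over $m\in W$ and exchange the order of summation. If $m\in J_j$ and $L_m<i\le m/2$, then $2^j\ge i$, and $m/L_m$ exceeds both $a_j/2$ and $2^j/i$. Hence $e^{-m/(2L_m)}\le e^{-a_j/8}e^{-2^j/(4i)}$. By (ii), the coefficient of $q_i$ is at most
\[
eK\max_{j:\,J_j\cap W\ne\varnothing}\big(a_je^{-a_j/8}\big)\sum_{j:\,2^j\ge i}e^{-2^j/(4i)} .
\]
The sum here is bounded by an absolute constant, and the maximum tends to $0$ as $M\to\infty$. Also $\sum_{m\in W}\ep(m)\to0$ by (i). Therefore
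\begin{equation}\label{o3}
\sum_{m\in W}\mu(E_m\cap Q_m')\to0\qquad\text{as }M\to\infty .
\end{equation}
Combining \eqref{o1}, \eqref{o2} and \eqref{o3}, we find that
\[
\mu\Big(\bigcup_{m\ge M}E_m\Big)\ge\frac34\sum_{m\in W}q_m-o(1)\ge\frac\kappa2
\]
for all large $M$. Thus $\mu(\limsup E_m)\ge\kappa/2$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{cormain}}

By Remark \ref{noerg}, only quasi-independence has to be checked. In case (a), \eqref{KKR} and \eqref{shift} give \eqref{Q} with $K=2$ and $\ep(m)=(\log m)^{-1-\delta}$ for large $m$.

In case (b), put $F=\lceil\sqrt m\,\rceil$, $\alpha=\max\{\alpha(F),(\log m)^{-2}\}$ and $\ep(m)=5\alpha$. This function satisfies \eqref{eps}. By the definition of strong mixing,
\[
|\mu(A\cap T^{-n-F}E_{l,m})-\mu(A)u_m(l)|\le\alpha\qquad(A\in\Xi_{n,m}).
\]
If $1-u_m(F)\le4\alpha$, then \eqref{shift} gives \eqref{Q} with $K=1$.

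Otherwise we iterate the inequality $u_m(n+F+l)\le u_m(n)u_m(l)+\alpha$. With $l=F$ it gives $u_m(2kF)\le(1-4\alpha)^k+1/4$. So $u_m(s)\le1/2$ for $s=2\lceil1/\alpha\rceil F\ll\sqrt m(\log m)^2$. With $l=s$ it then gives $u_m(k(F+s))\le2^{-k}+2\alpha$. Taking $k=\lceil\log m\rceil$, we get $u_m(\lfloor m/2\rfloor)\le3\alpha\le\ep(m)$ for large $m$. Nothing is required at such an index. \qed

\subsection{Proof of Theorem \ref{sharp}}

Let $\delta(1)=1$ and $\delta(k)=\ep(k)/2$ for $k\ge2$, and put $w_k=\delta(k)-\delta(k+1)$. Define a Markov chain $(z_n)_{n\ge0}$ on $\{k:w_k>0\}$ as follows. From the state $k$ the chain is \emph{reset} with probability $2^{-k}$, and otherwise it stays at $k$. At a reset, the new state $k'$ is drawn with probability proportional to $w_{k'}2^{-k'}$. The chain is irreducible and aperiodic, and we start it from its stationary distribution $(w_k)$. Then $z_n\ge k$ with probability $\delta(k)$. The probability of a reset at a given time into a state larger than $m$ is
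\begin{equation}\label{reset}
\sum_{k>m}w_k2^{-k}\le2^{-m}\delta(m+1).
\end{equation}
Let $(y_n)_{n\ge0}$ be independent uniform variables on $[0,1]$, independent of the chain. The shift $T$ on the sequences $(z_n,y_n)_{n\ge0}$ is mixing. We take the targets
\[
B_m:=\{y_0<\max(m,z_0)^{-1/2}\}.
\]

Let $E'_{l,m}:=\{y_t\ge m^{-1/2}\text{ for }1\le t\le l\}$. This set is contained in $E_{l,m}$, and the two agree wherever $z_1,\dots,z_l\le m$. By \eqref{reset}, for $l\le m$,
\[
\mu(E_{l,m}\smallsetminus E'_{l,m})\le(1+m2^{-m})\delta(m+1)\le\ep(m).
\]
Since $T^{-n}E'_{l,m}$ is independent of $\Xi_{n,m}$, we obtain \eqref{Q} with $K=1$.

By \eqref{reset} and the Borel--Cantelli lemma, almost surely there are only finitely many times $n$ with a reset into a state larger than $n$. Hence almost surely $z_1,\dots,z_m\le m$ for all large $m$. Since $\sum_m\mu(E'_{m,m})<\infty$, the set $\eah$ has full measure.

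On the other hand, $E_m$ occurs if $z_0\ge m^2$, there is no reset up to time $m$, and $y_1,\dots,y_m\ge1/m$. So for $m\ge2$,
\[
q_m\ge\delta(m^2)(1-2^{-m^2})^m(1-1/m)^m\gg\ep(m^2).
\]
Suppose that $\sum\Phi(q_m)/m<\infty$. Then $\sum\Phi(\ep(m^2))/m<\infty$, and grouping the integers $k$ between consecutive squares gives $\sum\Phi(\ep(k))/k<\infty$. By monotonicity this forces $\ep(k)\ll1/\log k$. Hence $\Phi(\ep(k))\gg\ep(k)\log\log k$, and \eqref{eps} holds, contrary to our assumption. \qed

\section{Systems that decorrelate after a long delay}

Here we prove Theorem \ref{explicit} and Corollary \ref{cortheta}. Assume \eqref{D}, let $m$ be large and write $r=r_m$. The case $n=1$ of \eqref{D} gives
\begin{equation}\label{pair}
\mu(B_i\cap T^{-k}B_i)\le p_i^2+m^{-3}\qquad(i\le m,\ k\ge r).
\end{equation}

\begin{Lemma}\label{big}
If $\sqrt m\le i\le m$ and $p_i>i^{-3/4}$, then $q_i\le u_i(\lfloor i/2\rfloor)\ll m^{-1/40}$.
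\end{Lemma}

\begin{proof}
Let $s=\lfloor i/2\rfloor$. The number of visits to $B_i$ at times $1,\dots,s$ has mean $sp_i$. By \eqref{pair} its variance is at most $2rsp_i+s^2m^{-3}$. Chebyshev's inequality gives
\[
u_i(s)\le\frac{2r}{sp_i}+\frac1{m^3p_i^2}\ll m^{1/10}i^{-1/4}\le m^{-1/40}.\qedhere
\]
\end{proof}

The next lemma is a quantitative form of O'Brien's formula \cite{OB} for the distribution of a stationary maximum, with an extra condition on the future. For the use of the sets $B_i\cap E_{r,i}$ in dynamics, see \cite{FFT}.

\begin{Lemma}\label{small}
Let $\sqrt m\le i\le m$ and $p_i\le i^{-3/4}$, and put $\lambda=\mu(B_i\cap E_{r,i})$. For $0\le s\le i$ and $Y\in\Xi_{m-s,m}$,
\[
\mu(E_{s,i}\cap T^{-s}Y)=(1-\lambda)^s\mu(Y)+O(m^{-1/20}).
\]
\end{Lemma}

\begin{proof}
For $0\le n\le s$ let $Y_n=E_{n,i}\cap T^{-n}Y$, which belongs to $\Xi_{m,m}$, and let $f(n)=\mu(Y_n)$. As in \eqref{slope},
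\[
f(n)-f(n+1)=\mu(B_i\cap Y_n)\le p_i .
\]
Put $h=r(r+1)$. For $h\le n<s$ we have $Y_n=E_{h,i}\cap T^{-h}Y_{n-h}$. By \eqref{pair}, the set $B_i\cap(E_{r,i}\smallsetminus E_{h,i})$ has measure at most $h(p_i^2+m^{-3})$. Hence
\[
f(n)-f(n+1)=\mu(B_i\cap E_{r,i}\cap T^{-h}Y_{n-h})+O\big(h(p_i^2+m^{-3})\big).
\]
Apply \eqref{D} with $A=T^{-1}(B_i\cap E_{r,i})\in\Xi_{r+1,m}$ and $k=h+1$. It shows that the first term on the right is $\lambda f(n-h)+O(m^{-3})$. Moreover $\lambda|f(n-h)-f(n)|\le hp_i^2$. Therefore
\[
f(n+1)=(1-\lambda)f(n)+O\big(h(p_i^2+m^{-3})\big)\qquad(h\le n<s).
\]
For $n<h$ the same recursion holds with error $O(p_i)$. The errors add up to
\[
O\big(hp_i+ih(p_i^2+m^{-3})\big)=O(m^{1/5}i^{-1/2})=O(m^{-1/20}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We show that the system is $(1,\ep)$-quasi-independent with $\ep(m)=m^{-1/50}$. By Lemma \ref{big} with $i=m$, we need only consider $m$ with $p_m\le m^{-3/4}$. Lemma \ref{small} with $i=m$ and $Y=X$ then gives
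\begin{equation}\label{expo}
u_m(s)=(1-\lambda_m)^s+O(m^{-1/20})\qquad(0\le s\le m),
\end{equation}
which implies \eqref{Q1}. Since $\#I\le(\log m)^2$ in \eqref{Q2}, that condition will follow from
\[
\mu(E_i\cap T^{-n}E_{l,m})\le q_iu_m(l)+O(m^{-1/40})\qquad(i\le n,\ n+l\le m).
\]
There are three cases. If $i\ge\sqrt m$ and $p_i>i^{-3/4}$, use Lemma \ref{big}. If $i\ge\sqrt m$ and $p_i\le i^{-3/4}$, use Lemma \ref{small} with $s=i$, once for $Y=T^{-(n-i)}E_{l,m}$ and once for $Y=X$. If $i<\sqrt m$, then by \eqref{shift} we may replace $n$ by $n+ir$ at a cost of $irp_m\le m^{-3/20}$, and \eqref{D} applies to $E_i\in\Xi_{i,m}$.

By Theorem \ref{main} and Remark \ref{noerg}, \eqref{crit} holds. The indices with $p_m>m^{-3/4}$ contribute a finite amount to $\sum\Phi(q_m)/m$, by Lemma \ref{big}. For the others $m\lambda_m^2\le m^{-1/2}$, so \eqref{expo} gives $q_m=e^{-m\lambda_m}+O(m^{-1/20})$. Consequently
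\[
\Phi(q_m)=(1+m\lambda_m)e^{-m\lambda_m}+O(m^{-1/40}),
\]
and the series in \eqref{crit} converges if and only if \eqref{lam} does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortheta}]
Put $x_m=\theta mp_m$ and compare \eqref{lam} with $\sum_m(1+x_m)e^{-x_m}/m$. The indices with $x_m>4\log\log m$ contribute a finite amount to both series, because \eqref{theta} gives $m\lambda_m\ge x_m/2$ for the large ones among them that occur in \eqref{lam}. All other large indices occur in \eqref{lam} and satisfy $m\lambda_m=x_m+O(1)$. So the two series converge or diverge together.

Since $x_k\le2x_m$ for $m\le k\le2m$, convergence of the second series forces $x_m\to\infty$. When $x_m\to\infty$, its terms are comparable to $p_me^{-\theta mp_m}$. Its convergence is therefore equivalent to \eqref{RS}.
\end{proof}

In the applications we will use that
\begin{equation}\label{loss}
0\le p_m-\lambda_m\le\sum_{k=1}^{r_m}\mu(B_m\cap T^{-k}B_m),
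\end{equation}
and that $r_mp_m^2\le1/m$ whenever $p_m\le m^{-3/4}$.

\section{Interval maps and the proofs of Theorems \ref{interval} and \ref{centres}}

\begin{proof}[Proof of Theorem \ref{interval}]
Let $A\in\Xi_{n,m}$ with $1\le n\le m$, and put $N=\lceil m^{5/c}\rceil$. Consider the sets
\[
I_{k_0}\cap T^{-1}I_{k_1}\cap\dots\cap T^{-(n-1)}I_{k_{n-1}},\qquad k_0,\dots,k_{n-1}\le N .
\]
Their union $Z$ has measure $1-O(nN^{-c})=1-O(m^{-4})$. Each of them is an interval on which $T,\dots,T^n$ are monotone. It therefore meets each of the $nm$ generators of $\Xi_{n,m}$ in a bounded number of intervals, and it meets $A$ in $O(nm)$ intervals. Thus $\|1_{A\cap Z}\|_{BV}\ll nmN^n\le m^{Cn}$ for a constant $C$. For $k\ge nr_m$ and any measurable $Y$, \eqref{BV} gives
\[
|\mu(A\cap T^{-k}Y)-\mu(A)\mu(Y)|\ll m^{-4}+(\gamma^{r_m}m^{C})^n .
\]
This proves \eqref{D}.

By \eqref{BV} we also have $\mu(B_m\cap T^{-k}B_m)\le p_m^2+O(\gamma^k)$. So when $p_m\le m^{-3/4}$, the terms of \eqref{loss} with $k>(\log m)^2$ add up to $O(1/m)$. Hence \eqref{short} implies \eqref{theta} with $\theta=1$.
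\end{proof}

\begin{Remark}
The Bernoulli and Gau{\ss} examples of \cite{KKR} now need no side conditions. For the doubling map and $B_m=[0,2^{-s})$, $s=s(m)\in\N$, half of $B_m$ returns at time $1$. The other half cannot return at times $k\le s$, and it returns at any given later time with conditional probability $p_m$. So $\lambda_m=p_m/2+O(r_mp_m^2)$, and $\RS(1/2)$ holds. For the Gau{\ss} map and $B_m=[0,1/s]$, the identity $\mu(B_m\cap T^{-1}A)=\mu(s^{-1}A)$ of \cite[Lemma 6.4]{KKR} gives $\mu(B_m\cap T^{-k}B_m)\ll p_m^2$ for all $k\ge1$. So $\RS(1)$ holds.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{centres}]
Theorem \ref{interval} applies, since an arc is a union of at most two intervals. Let $B$ be the arc of length $p$ centred at $y$, and put $d_k=\|(b^k-1)y\|$. The set $T^{-k}B$ has period $b^{-k}$ and density $p$, so
\begin{equation}\label{arc1}
\mu(B\cap T^{-k}B)\le p^2+pb^{-k}.
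\end{equation}
Since $T^k(y+v)=y\pm d_k+b^kv$, we also have
\begin{equation}\label{arc2}
B\cap T^{-k}B=\varnothing\ \text{ if }d_k>b^kp,\qquad\mu(B\cap T^{-k}B)\ge pb^{-k}\ \text{ if }d_k\le p/2 .
\end{equation}

Assume \eqref{dioph}, and let $m$ be large with $p_m\le m^{-3/4}$. If $B_m\cap T^{-k}B_m\ne\varnothing$, then \eqref{arc2} gives $m^{3/4}\le b^k\exp(\exp(Cb^k))$, and hence $b^k\gg\log\log m$. By \eqref{loss} and \eqref{arc1}, $p_m-\lambda_m\ll1/m+p_m/\log\log m$. So $\RS(1)$ holds by Corollary \ref{cortheta}.

Now assume that \eqref{dioph} fails for every $C$. Take rapidly increasing constants $C_i$, integers $k_i$ that violate \eqref{dioph} for $C=C_i$, and $M_i=\lfloor\exp(\frac12\exp(C_ib^{k_i}))\rfloor$. We can arrange that $M_1$ is large and that
\[
d_{k_i}\le M_i^{-2},\qquad\log\log M_i\ge ib^{k_i},\qquad M_{i+1}\ge M_i^4 .
\]
Define $x_i>1$ by $x_ie^{-x_i}\log M_i=2^{-i}$. Then $\log\log M_i\le x_i\le2\log\log M_i$. For $m\ge16$ let $p_m$ be the least of the numbers
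\[
\frac{3\log\log m}{m}\qquad\text{and}\qquad\frac{x_i}{\min(m,M_i^2)}\quad\text{for }M_i\le m,
\]
and let $p_m=p_{16}$ for $m<16$. This sequence is non-increasing, it tends to $0$, and $mp_m\to\infty$. Summing separately over each of the competing expressions, we get
\[
\sum_mp_me^{-mp_m}\ll1+\sum_{m\ge16}\frac{\log\log m}{m(\log m)^3}+\sum_i\big(x_ie^{-x_i}\log M_i+e^{-x_i}\big)<\infty .
\]
So the arcs $B_m$ of length $p_m$ centred at $y$ satisfy \eqref{RS}.

For $M_i\le m\le M_i^2$ we have $p_m=x_i/m$, $2d_{k_i}\le p_m\le m^{-3/4}$ and $k_i\le r_m$. By \eqref{arc2}, $m\lambda_m\le x_i(1-b^{-k_i})\le x_i-i$. Since $i\le x_i/2$, these $m$ contribute at least
\[
(x_i-i)e^{i-x_i}\log M_i\ge\tfrac12(e/2)^i
\]
to \eqref{lam}. That series diverges, so $\eah$ is null and $\RS(1)$ fails.
\end{proof}

\section{Homogeneous flows and the proof of Theorem \ref{homog}}

We use a variant of the familiar thickening argument of Margulis. A set defined by the past is almost invariant in the expanding directions, and a set defined by the future is almost invariant in the remaining ones. Both can therefore be smoothed in all directions at little cost.

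\begin{proof}[Proof of Theorem \ref{homog}]
Write $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^-$, where the eigenvalues of $\Ad g$ have modulus greater than $1$ on $\mathfrak g^+$ and at most $1$ on $\mathfrak g^-$. Choose a Euclidean norm for which the eigenspaces are orthogonal, and put $\rho=m^{-6/c}$. For large $m$, every element of $G$ at distance $O(\rho)$ from the identity can be written as $e^ve^w$, with $v\in\mathfrak g^+$ and $w\in\mathfrak g^-$ of norm $O(\rho)$.

Let $n,k,A,Y$ be as in \eqref{D}. Put $A'=g^nA$ and $F=k-n\ge r_m-1$, so that $\mu(A\cap T^{-k}Y)=\mu(A'\cap g^{-F}Y)$. The set $A'$ is a Boolean combination of at most $m^2$ sets $g^tB_i$ with $t\ge0$. Each of $Y$ and $g^{-F}Y$ is a Boolean combination of at most $m^2$ sets $g^{-t}B_i$ with $t\ge0$. For $t\ge0$, the map $\Ad g^{-t}$ does not expand $\mathfrak g^+$, and $\Ad g^t$ does not expand $\mathfrak g^-$. So for $v\in\mathfrak g^+$ and $w\in\mathfrak g^-$ of norm $O(\rho)$, \eqref{reg} gives
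\begin{equation}\label{inv}
\mu(e^vA'\triangle A')+\mu(e^wY\triangle Y)+\mu(e^wg^{-F}Y\triangle g^{-F}Y)\ll m^2\rho^c=m^{-4}.
\end{equation}

Let $h_1,h_2$ lie within distance $\rho$ of the identity. Decompose $h_2=e^ve^w$ as above, and then decompose $h_1^{-1}\exp(\Ad(g^{-F})v)=e^{v'}e^{w'}$ in the same way. By \eqref{inv},
\[
\mu(h_1A'\cap g^{-F}h_2Y)=\mu(e^{-v'}A'\cap e^{w'}g^{-F}e^wY)=\mu(A'\cap g^{-F}Y)+O(m^{-4}).
\]
Let $\chi$ be a smooth probability density on $G$, supported within distance $\rho$ of the identity, whose derivatives up to the order of $\mathcal S$ are bounded by $\rho^{-O(1)}$. Set
\[
f_1=\int\chi(h)1_{hA'}\,dh,\qquad f_2=\int\chi(h)1_{hY}\,dh .
\]
These functions are smooth, their integrals are $\mu(A)$ and $\mu(Y)$, and their Sobolev norms are at most $m^{O(1)}$. Averaging the previous estimate over $h_1,h_2$ and applying \eqref{EM}, we obtain
\[
\mu(A\cap T^{-k}Y)=\int f_1\cdot f_2\circ T^F\,d\mu+O(m^{-4})=\mu(A)\mu(Y)+O\big(m^{-4}+\gamma^{r_m}m^{O(1)}\big).
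\]
This proves \eqref{D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Write $\mathcal M=\mathrm{SO}(d)\backslash G/\Gamma$ with $G=\mathrm{SO}_0(d,1)$. The map $T$ lifts to a diagonalizable translation of $G/\Gamma$, and the targets lift to $\mathrm{SO}(d)$-invariant sets. The estimate \eqref{EM} holds, and for $\mathrm{SO}(d)$-invariant functions it holds with the $L^2$-norm in place of $\mathcal S$; see \cite[\S2]{Ke}. In particular,
\begin{equation}\label{sph}
\mu(B_m\cap T^{-k}B_m)\le p_m^2+O(\gamma^kp_m).
\end{equation}
Translation by $\exp(v)$ moves base points by $O(\|v\|)$, so \eqref{reg} holds with $c=1$. Thus \eqref{D} holds.

Let $m$ be large and $k\ge1$. Fix a point of $\mathbb H^d$ within distance $\rho_m$ of a lift of $y$. There are $O(e^{(d-1)k})$ lifts of $y$ within distance $k+1$ of this point. The exponential map does not decrease distances, so the directions that lead in time $k$ into the $\rho_m$-ball about a given lift have measure $O(\rho_m^{d-1})$. Since $p_m\asymp\rho_m^d$ and $d\ge2$, it follows that
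\begin{equation}\label{geo}
\mu(B_m\cap T^{-k}B_m)\ll e^{(d-1)k}\rho_m^{d-1}p_m\ll e^{(d-1)k}p_m^{3/2}.
\end{equation}
In \eqref{loss}, use \eqref{geo} for $k\le\log\log m$ and \eqref{sph} for larger $k$. When $p_m\le m^{-3/4}$, this gives
\[
p_m-\lambda_m\ll\big((\log m)^{d-1}m^{-3/8}+\gamma^{\log\log m}\big)p_m+\frac1m .
\]
So \eqref{theta} holds with $\theta=1$, and Corollary \ref{cortheta} applies.
\end{proof}

\section{Further directions and open questions}

In both applications, \eqref{D} was verified by using more than decay of correlations for smooth functions. For interval maps the future could be an arbitrary bounded function, and for homogeneous spaces we used the group structure.

\begin{Question}
Does \eqref{crit} hold for shrinking balls under every volume preserving diffeomorphism of a compact manifold that is exponentially mixing on smooth functions?
\end{Question}

The sufficient conditions of \cite{Ke} require no regularity of the targets and no hyperbolicity of the flow. Our proof of Theorem \ref{homog} uses both.

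\begin{Question}
Can \eqref{reg} be dropped for spherical targets? Is there an analogue of Corollary \ref{hyp} for unipotent flows, and what is the critical shrinking rate in that case?
\end{Question}

\end{document}
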